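\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{{\rm \bf E}}
\newcommand{\prob}{{\rm \bf P}}
\newcommand{\calF}{{\cal F}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Jointly Controlled Lotteries\\ via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Solan, Solan, and Solan proved that boundedly many tosses of two biased coins suffice to approximate any distribution on a finite set,
even when an adversary controls one of the coins.
We give a short proof that uses no martingale and no limit theorem:
the best achievable error is continuous in the target distribution,
and a single toss shows that its maximum cannot be positive.
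Separately, we give an explicit mechanism that yields their theorem on exact implementation.
\end{abstract}

\noindent
\textbf{Keywords:} Jointly controlled lotteries, biased coins, maximum principle, randomness extraction.

\noindent
\textbf{JEL Classification Numbers:} C72, D82.

\section{Introduction}

Two parties who distrust each other can still agree on a fair random bit.
Each tosses a fair coin, they announce the results simultaneously, and they record whether the results match.
Neither party can tilt the outcome alone.
This is the simplest jointly controlled lottery (see Aumann and Maschler, 1995),
and it breaks down when the coins are biased.

Solan, Solan, and Solan (2020) showed that repetition overcomes the bias.
In their model, each of two devices emits a letter at every stage, according to a known distribution.
One of the devices may be faulty, in which case its letters depend on the past in an arbitrary way.
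Their main theorem states that for every distribution $\nu$ on a finite set and every $\ep>0$
there is a rule that reads boundedly many letters and whose output has a distribution within $\ep$ of $\nu$,
whichever device is faulty and however it behaves.

In this note we prove the theorem by looking at a target distribution that is hardest to approximate.
Among the hardest targets we take one with the largest atom.
If it is not a point mass, one stage splits it into new targets whose average the faulty device cannot affect.
None of the new targets is harder than the original one.
With probability bounded away from zero the new target has a larger atom, and so is strictly easier.
This makes the original target easier than it was assumed to be.
Hence a hardest target is a point mass, for which the error is zero.
The only tools are the triangle inequality and the fact that a continuous function on a compact set attains its maximum.

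We know of three earlier routes to the theorem, all of which control a martingale over a long horizon.
The original proof stops a martingale when its quadratic variation reaches a threshold.
It then invokes the martingale central limit theorem (McLeish, 1974), with convergence that has to be uniform over the adversary's strategies.
The other two routes come from randomness extraction,
since a pair of devices, one of which may be faulty, is a generalized Santha--Vazirani source.
Beigi, Etesami, and Gohari (2017) extract a nearly fair bit from such a source by a gambler's ruin argument,
applying optional stopping once to bound the duration and once to bound the bias.
Beigi, Bogdanov, Etesami, and Guo (2017) extract many bits with exponentially small error,
using a martingale in the simplex whose logarithms they control with Azuma's inequality.
In both cases one reaches a general $\nu$ by producing enough bits and rounding.
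Our proof treats every $\nu$ directly and needs none of these estimates.

The ingredients of the proof are not new.
The function $Y$ in Eq.~\eqref{equ:Y} is, up to sign, that of Solan, Solan, and Solan.
Splitting a target distribution appears in their second mechanism and in Beigi, Bogdanov, Etesami, and Guo (2017).
Both papers on extraction use recursion on the first stage, in their impossibility proofs.
Selecting an extreme maximizer is the usual way to prove a maximum principle, as in Bauer (1958),
and is familiar from repeated games with incomplete information (Mertens and Zamir, 1971).
Our contribution is to apply this selection to the optimal error, which removes the need to analyze any particular mechanism.

Like the statement of the theorem, the proof gives no bound on the length of the mechanism.
We therefore also describe an explicit mechanism whose length is $O(\log(1/\ep))$.
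Run without a deadline, it proves the second lottery theorem of Solan, Solan, and Solan, on exact implementation.
Their paper also combines the main theorem with a separate result on sunspot equilibria to study quitting games;
we do not revisit that application.

Section~\ref{section:strong} contains the model and the complete proof of the main theorem.
Section~\ref{section:weak}, on which that proof does not rely, contains the explicit mechanism.

\section{Lotteries of Bounded Length}
\label{section:strong}

Let $A_1$, $A_2$, and $J$ be finite sets with at least two elements each, and put $A := A_1\times A_2$.
At stage $t=1,2,\ldots$ the devices emit a pair of letters $a^t=(a^t_1,a^t_2)\in A$.
We equip $A^\infty$ with the product $\sigma$-algebra and write $\calF^t$ for the $\sigma$-algebra generated by $a^1,\ldots,a^t$.
We write $\Delta(J)$ for the set of distributions on $J$, and $\delta_j$ for the point mass at $j$.

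A \emph{strategy} of device $i$ assigns a distribution on $A_i$ to every finite history.
Given the history, the two letters are drawn independently,
so a pair of strategies $\sigma'=(\sigma'_1,\sigma'_2)$ induces a probability measure $\prob_{\sigma'}$ on $A^\infty$.
Throughout we fix distributions $\sigma_1$ on $A_1$ and $\sigma_2$ on $A_2$ with full support,
and identify $\sigma_i$ with the stationary strategy that uses it at every stage.
Device $i$ is \emph{honest} under $\sigma'$ if $\sigma'_i=\sigma_i$.
The pair $\sigma'$ is \emph{admissible} if at least one device is honest.

\begin{definition}
A \emph{mechanism} $M=(\tau,J,f)$ consists of a stopping time $\tau$ and an $\calF^\tau$-measurable output $f\colon A^\infty\to J$.
It has \emph{finite length} if $\tau$ is bounded.
The distribution of $f$ under $\prob_{\sigma'}$ is denoted $\prob_{\sigma',M}$.
\end{definition}

\begin{definition}
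The \emph{error} of a mechanism $M$ for the target $\nu\in\Delta(J)$ is the supremum of
$\|\prob_{\sigma',M}-\nu\|_\infty$ over all admissible pairs $\sigma'$.
If the error is at most $\ep$, we say that $M$ \emph{$\ep$-implements $\nu$ in a strong secure fashion}.
\end{definition}

The main theorem is Theorem~2.4 in the arXiv version of Solan, Solan, and Solan (2020).

\begin{theorem}
\label{theorem:strong}
For every $\nu\in\Delta(J)$ and every $\ep>0$, some mechanism of finite length $\ep$-implements $\nu$ in a strong secure fashion.
\end{theorem}

\begin{proof}
Fix letters $\alpha_i\in A_i$, let $p_i:=\sigma_i(\alpha_i)$ and $c:=\min\{p_1,1-p_1,p_2,1-p_2\}>0$, and define
\begin{equation}
\label{equ:Y}
Y(a):=\bigl(\mathbf{1}_{\{a_1=\alpha_1\}}-p_1\bigr)\bigl(\mathbf{1}_{\{a_2=\alpha_2\}}-p_2\bigr)\in[-1,1], \qquad a\in A.
\end{equation}
At the first stage the two factors are independent and nonzero.
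The factor of an honest device has mean zero and takes each sign with probability at least $c$.
Hence, under every admissible pair, the distribution $\pi$ of $a^1$ satisfies
\begin{equation}
\label{equ:pi}
\sum_{a\in A}\pi(a)Y(a)=0 \qquad\hbox{and}\qquad \pi(Y>0)\geq c.
\end{equation}

Let $e(\nu)$ be the infimum of the errors for $\nu$ of all mechanisms of finite length.
We must show that $e\equiv 0$.
A constant output gives $e(\delta_j)=0$.
By the triangle inequality $|e(\nu)-e(\nu')|\leq\|\nu-\nu'\|_\infty$,
so $e$ attains a maximum $m$ on $\Delta(J)$.
Suppose that $m>0$.
In the compact set of pairs $(\nu,j)$ with $e(\nu)=m$, choose one for which $\nu(j)$ is largest.
Then $0<\nu(j)<1$.

For $a\in A$ put
\[ \nu_a:=\nu+Y(a)\,\nu(j)\,(\delta_j-\nu). \]
This is a distribution: its coordinates sum to 1, and they are nonnegative because $|\nu_a(k)-\nu(k)|\leq\nu(k)$ for every $k\in J$.
If $Y(a)>0$ then $\nu_a(j)>\nu(j)$, so $e(\nu_a)<m$ by the choice of $(\nu,j)$.
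Thus there is $\eta>0$ such that $e(\nu_a)\leq m-\eta$ whenever $Y(a)>0$.

For each $a\in A$ take a mechanism $M_a$ of finite length whose error for $\nu_a$ is at most $e(\nu_a)+c\eta/2$.
Let $M$ read $a^1$ and then run $M_{a^1}$ on $a^2,a^3,\ldots$; its length is finite.
If $\sigma'$ is admissible, then so is its continuation $\sigma'|a$ after $a^1=a$, because honest devices are stationary.
By Eq.~\eqref{equ:pi} we have $\nu=\sum_a\pi(a)\nu_a$, and
\begin{align*}
\|\prob_{\sigma',M}-\nu\|_\infty
&=\Bigl\|\sum_{a\in A}\pi(a)\bigl(\prob_{\sigma'|a,M_a}-\nu_a\bigr)\Bigr\|_\infty\\
&\leq\sum_{a\in A}\pi(a)\,e(\nu_a)+\frac{c\eta}{2}
\ \leq\ m-c\eta+\frac{c\eta}{2}.
\end{align*}
Therefore $e(\nu)\leq m-c\eta/2<m$, a contradiction.
\end{proof}

\bigskip

The same proof covers any number of devices, provided that at least one is honest, even if all the others collude.
Let $Y$ be the product of one factor per device, and let $c:=\min_i\min\{p_i,1-p_i\}$.
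Conditioning on the letters of all devices but an honest one gives Eq.~\eqref{equ:pi}, and the rest is unchanged.

\section{Exact Lotteries and an Explicit Mechanism}
\label{section:weak}

The second security notion of Solan, Solan, and Solan (2020) allows a faulty device to delay the lottery forever,
as long as it is identified when it does so.

\begin{definition}
A mechanism $M=(\tau,J,f)$ \emph{$0$-implements $\nu$ in a weak secure fashion} if:
\begin{itemize}
\item[(i)] $\prob_{\sigma',M}(j)\leq\nu(j)$ for every admissible $\sigma'$ and every $j\in J$, with equality when both devices are honest.
\item[(ii)] There are disjoint events $D_1,D_2\subseteq\{\tau=\infty\}$, both null when both devices are honest,
such that $\prob_{\sigma'}(D_i)+\prob_{\sigma'}(\tau<\infty)=1$ whenever device $3-i$ is honest under $\sigma'$, for $i=1,2$.
\end{itemize}
\end{definition}

Part (b) of the next result is Theorem~2.6 in the arXiv version of their paper.
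The logarithmic length in part (a) is essentially due to Beigi, Bogdanov, Etesami, and Guo (2017).
The process that we use is a variant of the $\Delta(J)$-valued martingales in these two papers.%
\footnote{A remark that is commented out in the arXiv source file of Solan, Solan, and Solan
already suggests using one such process for both theorems.}

\begin{theorem}
\label{theorem:weak}
Let $n:=|J|$. There is $\rho\in(0,1)$ such that for every $\nu\in\Delta(J)$:
\begin{itemize}
\item[(a)] For every $T$, some mechanism with $\tau\equiv T$ has error at most $n\rho^T$ for $\nu$.
\item[(b)] Some mechanism $0$-implements $\nu$ in a weak secure fashion.
\end{itemize}
\end{theorem}

\begin{proof}
In Eq.~\eqref{equ:Y} choose the letters so that $p_1,p_2\leq\frac12$, and let $Z:=Y/\bigl((1-p_1)(1-p_2)\bigr)$.
Then $0<|Z|\leq1$ and $Z(\alpha_1,\alpha_2)=1$.
As in Eq.~\eqref{equ:pi}, $\E[Z(a^{t+1})\mid\calF^t]=0$ under every admissible pair.
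Below, expectations refer to an arbitrary admissible pair.

Set $\lambda^0:=\nu$.
Let $\ell^t$ and $k^t$ be the elements of $J$ with the largest and second largest weights under $\lambda^t$,
with ties broken by a fixed order, and set
\[ \lambda^{t+1}:=\lambda^t+Z(a^{t+1})\,\lambda^t(k^t)\,(\delta_{\ell^t}-\delta_{k^t}). \]
Since $|Z|\leq1$ and $\lambda^t(k^t)\leq\lambda^t(\ell^t)$, the process stays in $\Delta(J)$, and it is a martingale.

Define $\Phi(\lambda):=\min_{\ell\in J}\sum_{j\neq\ell}\sqrt{\lambda(j)}$.
For $\lambda=\lambda^t$ the minimum is attained at $\ell^t$, so
\begin{equation}
\label{equ:Phi}
\|\lambda^t-\delta_{\ell^t}\|_\infty\leq\Phi(\lambda^t)\leq n\sqrt{\lambda^t(k^t)}.
\end{equation}
Because $\sqrt{1-z}<1-z/2$ for $0<|z|\leq1$, and $A$ is finite,
there is $\kappa\in(0,1)$ such that $\sqrt{1-Z(a)}\leq1-Z(a)/2-\kappa$ for all $a\in A$.
Taking $\ell=\ell^t$ in the minimum that defines $\Phi(\lambda^{t+1})$ gives
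\[ \Phi(\lambda^{t+1})\leq\Phi(\lambda^t)+\Bigl(\sqrt{1-Z(a^{t+1})}-1\Bigr)\sqrt{\lambda^t(k^t)}. \]
With $\rho:=1-\kappa/n$, it follows from Eq.~\eqref{equ:Phi} that
\[ \E[\Phi(\lambda^{t+1})\mid\calF^t]\leq\Phi(\lambda^t)-\kappa\sqrt{\lambda^t(k^t)}\leq\rho\,\Phi(\lambda^t). \]
Hence $\E[\Phi(\lambda^t)]\leq n\rho^t$.
The mechanism that outputs $\ell^T$ at stage $T$ proves (a), since
\[ \bigl\|\E[\delta_{\ell^T}]-\nu\bigr\|_\infty=\bigl\|\E[\delta_{\ell^T}-\lambda^T]\bigr\|_\infty\leq\E[\Phi(\lambda^T)]\leq n\rho^T. \]

For (b), let $\tau$ be the first $t\geq0$ at which $\lambda^t$ is a point mass; from then on the process is constant.
Let $f:=j$ if $\lambda^t\to\delta_j$, and let $f$ be a fixed element of $J$ if $\lambda^t$ converges to no point mass.
Then $f$ is $\calF^\tau$-measurable.
The bounded martingale $(\lambda^t)$ converges a.s.\ and in mean to a limit $\lambda^\infty$, and $\E[\Phi(\lambda^\infty)]=0$.
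Thus $\lambda^\infty=\delta_f$ a.s., and the distribution of $f$ is $\E[\lambda^\infty]=\nu$.
This proves (i), with equality for every admissible pair.

Let $B$ be the event that $a^t_2=\alpha_2$ infinitely often, and put
\[ D_1:=\{\tau=\infty\}\cap B, \qquad D_2:=\{\tau=\infty\}\setminus B. \]
These events partition $\{\tau=\infty\}$, so for (ii) it suffices to show that $D_i$ is null when device $i$ is honest.
If device 2 is honest, then $B$ has probability 1, and $D_2$ is null.
If device 1 is honest, then
\[ \prob_{\sigma'}\bigl(a^{t+1}=(\alpha_1,\alpha_2)\mid\calF^t\bigr)=p_1\,\prob_{\sigma'}\bigl(a_2^{t+1}=\alpha_2\mid\calF^t\bigr). \]
L\'evy's extension of the Borel--Cantelli lemma (Williams, 1991, Section 12.15) states that, almost surely,
events $G^t\in\calF^t$ occur infinitely often if and only if $\sum_t\prob_{\sigma'}(G^{t+1}\mid\calF^t)=\infty$.
Hence the pair $(\alpha_1,\alpha_2)$ occurs infinitely often a.s.\ on $B$.
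The support of $\lambda^t$ never grows, and for $t<\tau$ it loses the element $k^t$ whenever $a^{t+1}=(\alpha_1,\alpha_2)$.
Therefore $\tau<\infty$ a.s.\ on $B$, and $D_1$ is null.
\end{proof}

\end{document}
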